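\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\seq}{\Rightarrow}
\newcommand{\imp}{\supset}
\newcommand{\s}{\mathsf{s}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\QBF}{\mathsf{QBF}}
\newcommand{\IS}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\CS}[1]{\mathrm{C}\Sigma_{#1}}
\newcommand{\IR}{\mathrm{I}\Sigma^{R}_{n+1}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Snd}{\mathrm{Snd}}
\newcommand{\Rfn}{\mathrm{Rfn}}
\newcommand{\Acyc}{\mathrm{Acyc}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\In}{\mathrm{In}}
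\newcommand{\Next}{\mathrm{Next}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\NSPACE}{\mathbf{NSPACE}}
\newcommand{\NTIME}{\mathbf{NTIME}}

\title{On the proof complexity of cyclic arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cyclic proofs, Proof complexity, Peano arithmetic, Induction rule, Speed-up}

\begin{document}

\begin{abstract}
Das proved that the fragment $\CS n$ of cyclic arithmetic ($\CA$) has the same $\Pi_{n+1}$ theorems as $\IS{n+1}$, and asked how the sizes of their proofs compare. We strengthen his theorem to an equivalence of proof systems: over $\Pi_{n+1}$ sentences, $\CS n$ is polynomial-time equivalent to the $\Sigma_{n+1}$ induction \emph{rule} with all true quantified Boolean formulae as axioms. Likewise, $\CA$ is polynomial-time equivalent to Peano Arithmetic ($\PA$) with these axioms.

We also determine the cost of each direction of Das's theorem. Translating $\IS{n+1}$ proofs of size $N$ into $\CS n$ requires, in the worst case, a tower of exponentials of height $\Theta(\sqrt N)$. Conversely, $\CS n$ proofs of size $N$ translate into $\IS{n+1}$ proofs of size $N^{O(N)}$. Under a complexity theoretic hypothesis this last bound is optimal, even for translations into $\PA$. No polynomial bound holds unless $\NP=\PSPACE$.
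\end{abstract}

\maketitle

\section{Introduction}

A \emph{cyclic proof} is a finite graph of inferences, sound because some quantity descends infinitely often along each infinite path. Such proofs offer a way of reasoning inductively without stating invariants, see e.g.\ \cite{BS11}. \emph{Cyclic arithmetic}, $\CA$, is due to Simpson \cite{Sim17}, who showed that it has the same theorems as $\PA$. Berardi and Tatsuta proved a corresponding result for inductive definitions \cite{BT17}.

Das \cite{Das20} refined this equivalence level by level: the theory $\CS n$ of cyclic proofs over $\Sigma_n$ formulae is contained in $\IS{n+1}$, and the two have the same $\Pi_{n+1}$ theorems. His translation from $\IS{n+1}$ to $\CS n$ is non-elementary. In the other direction he obtained an exponential bound, but with $\IS{n+2}$ as the target. He asked for the relative proof complexity of $\CS n$ and $\IS{n+1}$, and whether $\CA$ and $\PA$ are exponentially separated \cite[Sects.~7.1, 10.2]{Das20}. Later work has provided direct translations by unfolding \cite{LW25,GO26}, and simpler cyclic systems that match the usual fragments as theories \cite{BSS25,Sha26}. To our knowledge, both questions have remained open.

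\subsection*{Contribution}
We call a cyclic proof a $\CS n$ proof if each of its cycles meets a sequent of $\Sigma_n$ formulae, and \emph{strict} if all of its formulae are $\Sigma_n$. Its \emph{width} is the number of terms per sequent that traces need to follow. We write $\IR$ for the system with the $\Sigma_{n+1}$ induction rule, and $\QBF$ for the axioms asserting each true quantified Boolean formula. For every $n\geq 0$ we show:
\begin{enumerate}
\item Strict $\CS n$, $\CS n$ and $\IR+\QBF$ are polynomial-time equivalent over $\Pi_{n+1}$ sentences. So are $\CA$ and $\PA+\QBF$, over all sentences (Sect.~\ref{s:equiv}, Thm.~\ref{t:main}).
\item A $\CS n$ proof of size $N$ and width $w$ translates into an $\IS{n+1}$ proof of size $w^{O(w)}N^{O(1)}$, hence $N^{O(N)}$ (Sect.~\ref{s:upper}, Thm.~\ref{t:upper}). Under complexity theoretic hypotheses both bounds are optimal, even for translating strict $\CS 0$ into $\PA$ (Sect.~\ref{s:equiv}, Thm.~\ref{t:lower}).
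\item Over $\Pi_{n+1}$ sentences, the worst-case cost of translating an $\IS{n+1}$ proof of size $N$ into $\CS n$ is a tower of height $\Theta(\sqrt N)$ (Sect.~\ref{s:tower}, Thm.~\ref{t:tower}).
\end{enumerate}
On forgetting proof size, (1) gives Das's equivalence, by Parsons' theorem. It also explains the two blowups. The exponential one is the cost of proving quantified Boolean formulae, and the non-elementary one is the cost of replacing induction axioms by the rule.

Only the lower bounds in (2) are conditional, and we do not remove their hypotheses. By (1), a superpolynomial separation of $\CA$ from $\PA$ is \emph{equivalent} to a superpolynomial lower bound for $\PA$ as a proof system for quantified Boolean formulae (Cor.~\ref{c:iff}).

\subsection*{Structure of the paper}
Sect.~\ref{s:prelim} fixes our conventions. Sects.~\ref{s:normal} and \ref{s:rule} lead from the induction rule to strict cyclic proofs, and Sect.~\ref{s:upper} leads back. Sect.~\ref{s:space} builds small cyclic proofs about space-bounded computations. We combine these in Sect.~\ref{s:equiv}, prove (3) in Sect.~\ref{s:tower}, and compare with earlier methods in Sect.~\ref{s:conc}.

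\section{Preliminaries on proofs and their size}\label{s:prelim}

We use the calculus of \cite[Sects.~2, 3]{Das20}. The language is $\{0,\s,+,\cdot,<\}$, with separate free and bound variables. Formulae are in De Morgan normal form, and $\neg\phi$ is the dual of $\phi$. The classes $\Sigma_n$ and $\Pi_n$ consist of prenex formulae over a $\Delta_0$ matrix; quantifier blocks may be empty. We fix $n\geq0$, and implicit constants may depend on it.

Sequents are pairs of finite sets. Up to side formulae, the initial sequents are $\phi\seq\phi$ and $\phi,\neg\phi\seq{}$ and ${}\seq\phi,\neg\phi$, together with the instances of the axioms of equality and of Robinson arithmetic $\Q$. The latter are taken in $\Delta_0$ form, the order axioms being $x<x+\s z$ and $x<y\imp\exists z<y.\,x+\s z=y$. The rules are those for $\wedge,\vee,\exists,\forall$, weakening, cut and substitution. (The bounded quantifier rules of \cite{Das20} are derivable at linear cost.)

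Proofs are finite graphs, so subproofs may be shared. The \textbf{size} of a proof is its number of symbols, a variable counting as one symbol. We identify a sequent with its universal closure. A system \textbf{p-simulates} another if proofs in the second can be converted in polynomial time into proofs of the same conclusion in the first. Two systems are \textbf{p-equivalent} if each p-simulates the other.

\subsection{Cyclic proofs}
A \textbf{preproof} is a finite, locally correct graph of inferences, with every node reachable from the root. Consider a step from a conclusion to one of its premisses. If it is a substitution $\theta$, a term $t'$ is a \textbf{precursor} of $t$ when $\theta(t')$ is $t$. At any other step, $t'$ is a precursor of $t$ when $t'$ is $t$, or when $t'=t$ is in the antecedent of the conclusion.

A \textbf{trace} picks a term occurring in each sequent of a tail of a branch. It passes from $t$ either to a precursor of $t$, or to a term $u$ such that $u<t'$ is in the antecedent of the premiss, for some precursor $t'$ of $t$. In the second case it \textbf{progresses}. A \textbf{cyclic proof}, or $\CA$ proof, is a preproof in which every infinite branch has an infinitely progressing trace.

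\begin{defi}
A \textbf{$\CS n$ proof} is a cyclic proof in which every cycle passes through a sequent containing only $\Sigma_n$ formulae. It is \textbf{strict} if it contains only $\Sigma_n$ formulae. The \textbf{width} of a cyclic proof is the least $w\geq 2$ for which one can mark at most $w$ terms at each node so that every infinite branch has an infinitely progressing trace through marked terms.
\end{defi}

Our $\CS n$ proofs include all the variants considered in \cite[Sects.~3.1, 7.1]{Das20}. Marking every term shows that width is at most size.

\subsection{Inductive proofs}
Proofs of $\PA$ are acyclic and may use the rule
\[
\frac{\Gamma\seq\Delta,\phi(0)\qquad \Gamma,\phi(a)\seq\Delta,\phi(\s a)}{\Gamma\seq\Delta,\phi(t)}
\]
with eigenvariable $a$. In $\IS{n+1}$ we require $\phi\in\Sigma_{n+1}$. In $\IR$ we also require $\Gamma$ and $\Delta$ to be empty. Cuts are unrestricted in both systems. The \textbf{depth} of an $\IR$ proof is the greatest number of induction steps on a path.

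An $\IS{n+1}$ proof is \textbf{normal} if it is a tree, has no substitution steps, and contains only $\Sigma_{n+1}$ formulae. By free-cut elimination \cite{Bus98}, every sequent of $\Sigma_{n+1}$ formulae provable in $\IS{n+1}$ has a normal proof. This remains true with additional $\Sigma_{n+1}$ initial sequents closed under substitution. We need the following form of Parsons' theorem \cite{Par72}.

\begin{lem}\label{l:parsons}
Let $\tau,\tau'\in\Pi_{n+2}$, with their free variables regarded as constants. If $\IS{n+1}\vdash\tau\imp\tau'$, then $\tau'$ is derivable in $\IR$ from the assumption $\tau$.
\end{lem}
\begin{proof}
Take a normal proof of the $\Sigma_{n+1}$ matrix of $\tau'$ from instances of the matrix of $\tau$. At an induction step, let $\Gamma_0$ consist of the $\Pi_n$ matrices of the members of $\Gamma$, with fresh variables. Apply the rule without side formulae to a $\Sigma_{n+1}$ prenex form of $\bigwedge\Gamma_0\imp(\bigvee\Delta\vee\phi(a))$, and recover the conclusion by logic.
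\end{proof}

We call a family of proofs \textbf{basic} if it is constructible in polynomial time and uses only logic and a fixed finite set of $\Pi_{n+2}$ theorems of $\IS{n+1}$. By Lemma~\ref{l:parsons}, basic proofs may be regarded as $\IR$ proofs of bounded depth.

Codes of finite objects are written as binary numerals. Let $\Sat(e,r)$ be the usual $\Sigma_{n+1}$ satisfaction predicate for $\Sigma_{n+1}$ formulae \cite{HP93}. The next facts are standard (see e.g.\ \cite{Pud98}); we indicate why the usual proofs can be taken to be normal.

\begin{lem}\label{l:short}
The following have basic proofs, and also normal proofs constructible in polynomial time.
\begin{enumerate}
\item The true closed instances of a fixed polynomial-time predicate, in its natural $\Sigma_1$ form.
\item For $\sigma(\vec a)\in\Sigma_{n+1}$, the sequents $E,\Sat(\gn\sigma,r)\seq\sigma(\vec a)$ and $E,\sigma(\vec a)\seq\Sat(\gn\sigma,r)$, where $E$ consists of $\Sigma_1$ formulae saying that $r$ assigns the values $\vec a$.
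\end{enumerate}
\end{lem}
\begin{proof}
For (1), the computation gives a polynomially long list of closed $\Sigma_1$ facts. Each follows from earlier ones by an instance of one of finitely many fixed $\Sigma_1$ sequents. Cutting the facts into the antecedent one at a time produces a tree. For (2), proceed by recursion on $\sigma$. Each occurrence of a subformula or subterm is treated once, using (1) for its code and an instance of a fixed $\Sigma_{n+1}$ sequent for the relevant Tarski condition. In both cases we supply the fixed sequents with fixed normal proofs.
\end{proof}

Finally, let $\Tr(x)$ be the natural $\Pi_1$ formula, $\Delta_1$ in $\IS1$, saying that $x$ is a true closed quantified Boolean formula. We write $\QBF$ for the set of true sentences $\Tr(\gn F)$, used as initial sequents.

\section{A polynomial translation from normal proofs to $\CS n$}\label{s:normal}

The construction in this section is that of \cite[Lemma~4.2]{Das20}, in dual form. We give it in full because we need a size bound.

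Call a $\Sigma_{n+1}$ formula \textbf{small} if it is $\Pi_n$, and \textbf{large} otherwise. Write each $A\in\Sigma_{n+1}$ as $\exists\vec y.A^\circ(\vec y)$, with $A^\circ$ small and $\vec y$ as short as possible.

\begin{lem}\label{l:lift}
Let $\pi$ be a normal proof of $\Gamma\seq\Delta$. Let $\Theta\seq\Lambda$, the \emph{context}, be a sequent of small formulae containing no eigenvariable of $\pi$. Suppose that $\Theta$ contains a formula $A^\circ(\vec b)$ for each $A\in\Gamma$, where $\vec b$ are variables, and that $\Lambda$ contains the small members of $\Delta$.

Then we can construct in polynomial time a cyclic derivation of $\Theta\seq\Lambda$, containing only small formulae, from the assumptions, or \emph{exits},
\[
\Theta,B^\circ(\vec e)\seq\Lambda\qquad(B\in\Delta\text{ large},\ \vec e\text{ fresh}).
\]
Each infinite branch has an infinitely progressing trace. On each path to an exit, all sequents extend the context and no substitution moves a variable of the context.
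\end{lem}
\begin{proof}
At polynomial cost, assume that the logical initial sequents of $\pi$ concern only literals, and that each eigenvariable belongs to one inference and occurs only above it. We proceed by induction on $\pi$.

The inductive hypothesis is applied to extensions of the given context. The resulting exits for members of $\Delta$ are derived from our own exits by weakening and renaming $\vec e$, and each of our exits is a single shared node. We can also create an exit for a \emph{small} succedent formula $B$ of a premiss: cut on $B$, and add $B$ to $\Lambda$ in the other branch.

Initial sequents, cuts on small formulae, and logical steps with small principal formula are copied, adding their minor formulae to the context. Weakenings are ignored. Four cases remain.

\emph{A left $\exists$ step on a large $A$, with eigenvariable $a$.} The context contains some $A^\circ(b,\vec b)$. Add $A^\circ(a,\vec b)$ to it and use the inductive hypothesis. The substitution $[b/a]$ recovers the original context.

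\emph{A right $\exists$ step on a large $B$, with witness $t$.} The exit for the minor formula is $\Theta,B^\circ(t,\vec e)\seq\Lambda$. It follows from the exit for $B$ by substitution.

\emph{A cut on a large $A$.} The derivation for the left premiss has an exit $\Theta,A^\circ(\vec e)\seq\Lambda$. Use this as the context for the right premiss, and attach the resulting derivation there.

\emph{An induction on $A(a)$, concluding $A(t)$.} With $d$ and $\vec b$ fresh, let $L$ be the sequent
\[
\Theta,\ a+d=t,\ A^\circ(a,\vec b)\seq\Lambda .
\]
The exit for $A(0)$ in the derivation for the base premiss follows from $L$ by substituting $0$ for $a$ and $t$ for $d$, and cutting $0+t=t$. To derive $L$, distinguish the cases $d=0$ and $\exists d'<d.\,d=\s d'$.

In the first case we obtain $a=t$, and hence $A^\circ(t,\vec b)$. We conclude by the exit for $A(t)$, or by an initial sequent if $A$ is small. In the second case we add $d'<d$ and $\s a+d'=t$ to $L$, and use this as the context for the step premiss. Its exit for $A(\s a)$ follows from $L$ by the substitution $[\s a/a,\,d'/d,\,\vec e/\vec b]$ and weakening. The few facts about addition used here have fixed strict $\CS0$ proofs, by \cite[Prop.~3.7]{Das20}.

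A branch visiting $L$ infinitely often has a trace alternating between $d$ and $d'$, which progresses at $d'<d$. This trace survives the derivation for the step premiss, since $d'$ belongs to its context. Any other infinite branch eventually stays inside a derivation already constructed.

Every subproof is translated once. Each context consists of the original one and polynomially many formulae of polynomial size, since the witnesses stored in contexts are variables. So the construction takes polynomial time.
\end{proof}

\begin{cor}\label{c:lift}
Let $\psi\in\Sigma_n$ and $\eta\in\Delta_0$. From a normal proof of $\neg\psi\seq\exists\vec u.\neg\eta$ and a strict $\CS0$ proof of ${}\seq\eta$, we can construct a strict $\CS n$ proof of ${}\seq\psi$ in polynomial time. The same holds given just a normal proof of $\neg\psi\seq{}$.

Moreover, every $\Delta_0$ sequent provable in $\IS1$ has a strict $\CS0$ proof.
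\end{cor}
\begin{proof}
Apply Lemma~\ref{l:lift} with $\Theta=\{\neg\psi\}$, creating an exit for $\exists\vec u.\neg\eta$ if this formula is small. Close the exit using the proof of $\eta$. Then dualise every formula other than the atoms in antecedents, moving it across the sequent arrow. As in \cite[Prop.~3.6]{Das20}, this requires only local repairs and preserves traces. For the last claim take $n=0$, with the sequent itself as the context.
\end{proof}

\section{Normalising $\IR$ in polynomial time}\label{s:rule}

Free-cut elimination is non-elementary in general. For the induction rule we can avoid this cost by carrying it out inside the theory.

\begin{prop}\label{p:norm}
From an $\IR$ proof of ${}\seq\sigma$, where $\sigma\in\Sigma_{n+1}$, we can construct a normal proof of ${}\seq\sigma$ in polynomial time.
\end{prop}

Let $\Snd(k,x)$ be a $\Sigma_{n+1}$ formula expressing
\[
\text{``if $x$ is an $\IR$ proof of depth $<k$ of a $\Sigma_{n+1}$ sentence, then that sentence is true'',}
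\]
and put $\Rfn(k):=\forall x.\Snd(k,x)$. The relation between nested induction rules and reflection is well known \cite{Bek97,Joo04}. What we need in addition is that each level uses the previous one only \emph{once}, so that iterating the argument does not duplicate subproofs.

\begin{lem}\label{l:step}
There is a normal derivation of ${}\seq\Snd(\s k,x)$ with just one leaf that is not an initial sequent, namely ${}\seq\Snd(k,y)$, and in which $k$ is not an eigenvariable. In particular $\IS{n+1}$ proves $\Rfn(0)$ and $\forall k.(\Rfn(k)\imp\Rfn(\s k))$.
\end{lem}
\begin{proof}
$\Rfn(0)$ holds vacuously. Working in $\IS{n+1}$, let $x$ be a proof of depth at most $k$ of a $\Sigma_{n+1}$ sentence $\sigma$. Then $\sigma$ follows in pure logic from sentences $\tau_j=\forall\vec u.\phi_j$, where $\phi_j\in\Sigma_{n+1}$ is either an axiom of $\Q$ or of equality, or the induction formula of a lowest induction step. By inserting dummy quantifiers, assume that $\sigma$ and the $\phi_j$ are large, and that each block $\vec u$ is nonempty. Then no $\tau_j$ is $\Sigma_{n+1}$.

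The numerical instances of the axioms are true. Each numerical instance of one of the induction formulae has a proof of depth $<k$: substitute numerals in the proofs of the two premisses, and join the results by cuts.

Cut elimination yields, primitive recursively, a cut-free tree $d(x)$ proving $\vec\tau\seq\sigma$ in pure logic, with no substitution steps and with initial sequents on literals. Say that an assignment \emph{refutes} a sequent if it makes all $\Sigma_{n+1}$ formulae of the antecedent true and all small formulae of the succedent false. This is a $\Sigma_{n+1}$ property. The root is vacuously refuted, and no initial sequent is refuted.

Suppose that $\rho$ refutes the sequent at a node $v$. By Tarski's conditions some assignment refutes a premiss, with two possible exceptions.
\begin{itemize}
\item A right $\exists$ step has a large principal formula and a small minor formula. Then either the minor formula is false and $\rho$ refutes the premiss, or $\sigma$ is true.
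\item A left $\forall$ step removes the last quantifier of a block $\vec u$. Then $\rho$ refutes the premiss, provided that one numerical instance of $\phi_j$ is true.
\end{itemize}
In the second case, if $\phi_j$ is an induction formula, let $h(x,v,\rho)$ be the proof of depth $<k$ of that instance. Put $h(x,v,\rho)=0$ in all other cases. The function $h$ is primitive recursive.

Let $C(i,y)$ be a $\Sigma_{n+1}$ formula saying that either $\Snd(\s k,x)$ holds, or $x$ is a proof as above and $y=h(x,v,\rho)$ for some $\rho$ refuting a node $v$ at distance $i$ from the root of $d(x)$. Let $H(i)$ be a $\Sigma_1$ formula saying that $i$ exceeds the height of $d(x)$, where $d(x)$ is trivial if $x$ is not such a proof. We have shown that $\IS{n+1}$ proves
\begin{align*}
&\seq\exists y.C(0,y), & C(i,y),\ \Snd(k,y)&\seq\exists y'.C(\s i,y'),\\
&\seq\exists i.H(i), & H(i),\ \exists y.C(i,y)&\seq\Snd(\s k,x).
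\end{align*}
Take normal proofs of these four sequents. Cut the second against the leaf ${}\seq\Snd(k,y)$, and quantify $y$ on the left. An induction, with the first sequent as base, gives ${}\seq\exists y.C(i,y)$. The last two sequents complete the derivation.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{p:norm}]
Let $p$ prove $\sigma(\vec a)$ with depth $<k$, where $k$ is at most the size of $p$. Stack $k$ copies of the derivation of Lemma~\ref{l:step}, with numerals substituted and eigenvariables renamed. This gives a normal proof of ${}\seq\Snd(k,x)$ of size polynomial in $k$.

Let $g(p,r)$ be the result of specialising $p$ to the numerals given by an assignment $r$. Fixed normal proofs show that $g$ is total and that
\[
\text{``$p$ proves the $\Sigma_{n+1}$ formula $e$ with depth $<k$''},\ \ x=g(p,r),\ \ \Snd(k,x)\ \seq\ \Sat(e,r).
\]
Instantiate these, and discharge the first hypothesis by Lemma~\ref{l:short}(1). We obtain ${}\seq\Sat(\gn\sigma,r)$. Now apply Lemma~\ref{l:short}(2), building an assignment $r$ with values $\vec a$ one variable at a time.
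\end{proof}

\section{An exponential simulation of $\CS n$ in $\IR$}\label{s:upper}

\begin{thm}\label{t:upper}
The conclusion of a $\CS n$ proof of size $N$ and width $w$ has an $\IR$ proof, and so an $\IS{n+1}$ proof, of size $w^{O(w)}N^{O(1)}$. Its depth is $O(w)$. The same size bound holds for translating $\CA$ into $\PA$.
\end{thm}

We use size-change graphs \cite{LJB01}. A \textbf{system} $G$ of width $w$ is a finite directed graph in which each edge carries a set of \textbf{arcs} $(i,j)\in\{1,\dots,w\}^2$, some of them \textbf{strict}. A \textbf{configuration} is a pair $(v,\vec a)$ of a node and a vector in $\mathbb N^w$. We write $(v,\vec a)\to(v',\vec a')$ if there is an edge from $v$ to $v'$ such that $a_i\geq a'_j$ for each of its arcs $(i,j)$, and $a_i>a_j'$ for each strict one. Write $c\to^+c'$ if there is a nonempty run of such steps from $c$ to $c'$. Let $\Acyc(G)$ be the $\Pi_1$ formula saying that $c\to^+c$ never holds.

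A cyclic proof $\pi$ with at most $w$ marked terms at each node defines a system $G_\pi$. Its edges lead from conclusions to premisses. Its arcs are the possible steps of a trace between marked terms, the progressing steps being strict. Unused coordinates have no arcs.

\subsection{Termination from Dickson's lemma}
For a $\Sigma_{n+1}$ formula $B(c)$, possibly with parameters, put
\[
\Loc\ :=\ \forall c.\big(B(c)\imp\exists c'.(c\to^+c'\wedge B(c'))\big).
\]
This is logically equivalent to a $\Pi_{n+2}$ formula.

\begin{lem}\label{l:dickson}
There is a $\Pi_{n+2}$ formula $J(k)$ such that $\IS{n+1}$ proves the following, for every system $G$ of width $w$ satisfying $\Loc$:
\[
J(0),\qquad J(k)\imp J(\s k),\qquad (J(w)\wedge\Acyc(G))\imp\forall c.\neg B(c).
\]
\end{lem}
\begin{proof}
Write $B(c)$ as $\exists u.B_0(c,u)$ with $B_0\in\Pi_n$. Given $c_0$, let $c_{t+1}$ be the first component of the least triple $(c',u,r)$ such that $B_0(c',u)$ holds and $r$ is a nonempty run from $c_t$ to $c'$. Initial parts of this sequence are $\Sigma_{n+1}$-definable. If $B(c_0)$ holds then, by $\Loc$ and induction, all $c_t$ exist and $c_t\to^+c_{t'}$ for $t<t'$. Write $c_t=(v_t,\vec a_t)$.

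Consider a colouring of an interval $[i,j)$, together with a set of coordinates for each colour. Call a pair $t<t'$ in the interval \emph{good} if $t$ and $t'$ have the same colour and $\vec a_t\leq\vec a_{t'}$ on the coordinates for that colour. Let $D(k,m,i,j)$ say that $i<j$, that $c_t$ exists for $t<j$, and that every colouring of $[i,j)$ with $m$ colours, each having at most $k$ coordinates, has a good pair. This is $\Sigma_{n+1}$. Let $J(k)$ be a $\Pi_{n+2}$ form of
\[
\forall c_0,i.\,\forall m\geq1.\ \big(B(c_0)\imp\exists j.D(k,m,i,j)\big).
\]
$J(0)$ follows from the finite pigeonhole principle, with $j=i+m+1$.

Assume $J(k)$, and fix $c_0,m,i$ with $B(c_0)$. By $\Sigma_{n+1}$ induction there are $i=i_0<\dots<i_{m+1}$ with $D(k,mwH_r,i_r,i_{r+1})$, where $H_r\geq1$ exceeds all entries of $\vec a_t$ for $t<i_r$. We claim that $D(k+1,m,i,i_{m+1})$ holds.

Suppose that some colouring has no good pair. One of the $m+1$ blocks $[i_r,i_{r+1})$ contains no first occurrence of a colour. Each $t$ in that block thus has the same colour as some $t_0<i_r$. As $t_0<t$ is not good, some coordinate $l$ for this colour satisfies $a_{t,l}<a_{t_0,l}<H_r$. Recolour $t$ by its old colour, the least such $l$, and the value $a_{t,l}$, and delete $l$ from the set of coordinates. This uses at most $mwH_r$ colours, each with at most $k$ coordinates, so there is a good pair. Its members agree on the deleted coordinate. Hence it is good for the original colouring, a contradiction.

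Finally assume $J(w)$ and $B(c_0)$. Colour $t$ by $v_t$, using all coordinates. We obtain $t<t'$ with $v_t=v_{t'}$ and $\vec a_t\leq\vec a_{t'}$. Lowering the target vector of a step preserves all its inequalities. So in a run from $c_t$ to $c_{t'}$ we may replace the last configuration by $c_t$, which refutes $\Acyc(G)$.
\end{proof}

\begin{prop}\label{p:sound}
From a $\CS n$ proof $\pi$ with at most $w$ marked terms at each node, we can construct in polynomial time an $\IR$ derivation of its conclusion from the assumption $\Acyc(G_\pi)$, of depth $O(w)$. For an arbitrary $\CA$ proof we can construct such a derivation in $\PA$.
\end{prop}
\begin{proof}
Let $S_v$ be the sequent at node $v$, read as an open formula, and let $\vec t_v$ be its marked terms, padded with zeros. Put
\[
\beta_v(c)\ :=\ \exists\vec x.\big(\neg S_v\wedge c=(v,\vec t_v)\big),
\]
where $\vec x$ lists the free variables of $\pi$. There are basic proofs of
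\begin{equation}\label{e:local}
\beta_v(c)\ \imp\bigvee_{v'\text{ a premiss of }v}\exists c'.(c\to c'\wedge\beta_{v'}(c')).
\end{equation}
Indeed, initial sequents cannot be falsified. At a substitution step, compose the falsifying values with the substitution. At any other step, some premiss is falsified by values that differ at most at the eigenvariable, which does not occur in $S_v$. In either case each precursor of a term of $S_v$ receives the old value of that term. Since the antecedent of the premiss is true, the inequalities for all arcs follow.

Let $V$ be the set of nodes whose sequents contain only $\Sigma_n$ formulae, and put $\beta:=\bigvee_{v\in V}\beta_v$. The graph with $V$ deleted is acyclic. Treat its nodes in order, premisses first, and then treat the nodes of $V$. Using \eqref{e:local} at each node, we obtain basic proofs of
\[
\beta_v(c)\imp\exists c'.(c\to^+c'\wedge\beta(c'))
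\]
for all $v$. The cases $v\in V$ give $\Loc$ for $\beta$. The case of the root shows that $\forall c.\neg\beta(c)$ implies the conclusion of $\pi$.

Now $\beta$ has a $\Sigma_{n+1}$ prenex form, with code $e$ say. By Lemma~\ref{l:short}(2) we may replace $\beta$ by the fixed formula $B(c):=\Sat(e,\langle c\rangle)$. For this $B$, Lemma~\ref{l:parsons} turns the three implications of Lemma~\ref{l:dickson} into three fixed $\IR$ derivations, with $G,w,e,k$ as constants. Substitute numerals, and use the first derivation once, the second $w$ times, and the third once.

For $\CA$, let $V$ contain all nodes. The proof of Lemma~\ref{l:dickson} works when $B$ is a new predicate symbol allowed in induction formulae. With an induction on $k$, it gives one fixed proof of $(\Loc\wedge\Acyc(G))\imp\forall c.\neg B(c)$. Substituting $\beta$ for $B$ gives a $\PA$ proof of polynomial size.
\end{proof}

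\subsection{Certifying acyclicity}
Closing the edges of $G_\pi$ under composition may produce $2^{O(w^2)}$ relations. We obtain a better bound by first sorting the coordinates, an idea from \cite{Ben10}.

\begin{lem}\label{l:cert}
Let $\pi$ have size $N$ and at most $w$ marked terms at each node, where $2\leq w\leq N$. Suppose that every infinite branch has an infinitely progressing trace through marked terms.
\begin{enumerate}
\item $\Acyc(G_\pi)$ has an $\IR$ proof of bounded depth and size $w^{O(w)}N^{O(1)}$.
\item We can construct in polynomial time a true quantified Boolean formula $F$ and a basic proof of $\Tr(\gn F)\imp\Acyc(G_\pi)$.
\end{enumerate}
\end{lem}
\begin{proof}
Given a system $G$, define a system $\widehat G$ whose nodes are the pairs $(v,f)$, with $f$ a permutation of $\{1,\dots,w\}$. An edge from $v$ to $v'$ gives an edge from each $(v,f)$ to each $(v',f')$. On this edge $(i,j)$ is an arc, respectively a strict arc, if $(f(i),f'(j_0))$ is one in $G$ for some $j_0\geq j$.

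The \emph{summary} of a nonempty walk in $\widehat G$ consists of its endpoints and two relations. The relation $R$ contains the pairs joined by a chain of arcs along the walk, and $R^>$ contains those joined by a chain with a strict arc. Both are downward closed in the second argument, so each is described by a function $\{1,\dots,w\}\to\{0,\dots,w\}$. For $G=G_\pi$ there are therefore at most
\[
(N\,w!)^2(w+1)^{2w}=w^{O(w)}N^2
\]
possible summaries. Those that occur are generated from the summaries of edges by appending one edge at a time. Call a summary \emph{bad} if its endpoints coincide and no cycle of $R$ uses a pair in $R^>$.

No bad summary occurs for $G_\pi$. Indeed, repeating a closed walk gives a tail of a branch of $\pi$. Sampling its infinitely progressing trace at the end of each repetition gives an infinite $R$-path with infinitely many steps in $R^>$. One of these steps is repeated, and so lies on a cycle.

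Next, $\IS1$ proves for all $G$ that, if no bad summary occurs, then $\Acyc(G)$. Given a cycle of configurations, choose for each $(v,\vec a)$ the least $f$ with $a_{f(1)}\leq\dots\leq a_{f(w)}$. The sorted vectors form a cycle of configurations of $\widehat G$. If $\vec b$ is its first and last vector, then $b_i\geq b_j$ for $(i,j)\in R$ and $b_i>b_j$ for $(i,j)\in R^>$. Hence its summary is bad.

For (1), write down a table indicating which of the possible summaries occur. One can check, in time polynomial in the size of the table, that it includes the summaries of edges, is closed under appending edges, and includes no bad summary. Apply Lemma~\ref{l:short}(1).

For (2), the occurrence of a bad summary is a reachability question in a graph whose vertices have names of polynomial length $\ell$, with polynomial-time adjacency. Use the usual quantified Boolean formulae, where $P_0$ expresses equality or adjacency and
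\[
P_{i+1}(x,y):=\exists z.\forall u,u'.\big(((u,u')=(x,z)\vee(u,u')=(z,y))\imp P_i(u,u')\big).
\]
Let $F$ say that $P_\ell$ connects no summary of an edge to a bad summary. By induction on $i$, $\IS1$ proves, uniformly in $G$, that $P_i$ expresses reachability in at most $2^i$ steps. Hence it proves that the truth of $F$ implies $\Acyc(G)$. Instantiate this fixed theorem using Lemma~\ref{l:short}(1).
\end{proof}

Thm.~\ref{t:upper} follows from Prop.~\ref{p:sound} and Lemma~\ref{l:cert}(1).

\section{Small cyclic proofs about space-bounded computations}\label{s:space}

We now make the trace condition carry out a computation. As in the $\PSPACE$-hardness of size-change termination \cite{LJB01}, a path that misreads its memory will create a descent. We need more than hardness, however: the \emph{conclusion} of the preproof must express the outcome of the computation.

\subsection{Ring programs}
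A memory of length $K\geq2$ consists of \textbf{bits} $\vec x\in\{0,1\}^K$ and \textbf{tokens} $\vec z$, a permutation of $(0,\dots,K-1)$. There are six instructions. Either tuple can be \emph{rotated}, moving its first entry to the end. Either tuple can have its first two entries \emph{swapped}. Finally there are the \emph{tests} $0<x_1$ and $z_1<z_2$, which can be executed only when true and leave the memory unchanged.

A \textbf{ring program} $M$ is a finite set of transitions $(q,\alpha,q')$, where $\alpha$ is an instruction. It has an initial state $q_0$ and a different final state $q_f$, which has no outgoing transitions. It \textbf{accepts} a memory if some run from $q_0$ with that memory reaches $q_f$.

\begin{lem}\label{l:prog}
In each case below we can compute, in polynomial time from an input $u$, a ring program $M$ and bits $\vec c\in\{0,1\}^K$ such that, for every $\vec z$, $M$ accepts $(\vec c,\vec z)$ if and only if $u\in L$.
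\begin{enumerate}
\item $L\in\NSPACE(m\log m)$. Here $K=O(|u|)$ and $M$ does not depend on $u$.
\item $L$ is the set of satisfiable 3-CNFs. Here $K=O(v/\log v)$ when $u$ has $v\geq2$ variables.
\end{enumerate}
\end{lem}
\begin{proof}
Take $K$ even, and represent a binary cell by a pair $10$ or $01$. To read the first cell, guess its value and either test, or swap and then test. The pair is now $10$, so an optional swap writes either value. Two rotations move to the next cell. This implements a circular tape of $K/2$ cells. By the usual block coding, with a marker for the head, it implements a nondeterministic Turing machine with $\Omega(K)$ space. The initial contents are given by $\vec c$, and we include $K$ in them.

This machine can count to $K$, so it can exchange any two tokens by rotations and swaps. It can compare any two tokens: it guesses their order, brings them to the front in that order, tests, and puts them back. It can therefore find the value of a token by counting the smaller ones.

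Let $d_i$ be the number of smaller tokens to the left of token $i$, so that $0\leq d_i\leq i$. Exchanging $i$ with the nearest smaller token to its right raises $d_i$ by one, and doing so to its left lowers $d_i$ by one. No other $d_j$ changes. For $j<i$, this is because the tokens below $i$ keep their relative order. For $j>i$, it is because the tokens below $j$ occupy the same set of positions.

Thus the numbers $d_i$ with $i\geq K/2$ are independent registers, holding $\Omega(K\log K)$ bits in all. They can be read and written using $O(\log K)$ auxiliary space. The program clears them, and then uses them as the work tape of a machine for $L$. In case (1) the input is stored in $\vec c$. In case (2) the input and the position of the input head are kept in the finite control, and $O(v)$ bits of work space suffice.
\end{proof}

\subsection{The preproof of a ring program}

\begin{prop}\label{p:ring}
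From $M$ and $\vec c\in\{0,1\}^K$ we can construct in polynomial time a preproof $\pi$ of size $|M|^{O(1)}K$, containing only $\Delta_0$ formulae, such that:
\begin{enumerate}
\item if $M$ accepts $(\vec c,\vec z)$ for no $\vec z$, then $\pi$ is a cyclic proof of width at most $2K+O(1)$;
\item if $M$ accepts $(\vec c,\vec z)$ for every $\vec z$, then the conclusion of $\pi$ is false.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{The sequents.} With $b$ a variable, define the terms
\[
[u_1,\dots,u_m;r]:=u_1+b\cdot(u_2+\dots+b\cdot(u_m+b\cdot r)),\qquad[\vec u]:=[\vec u;0].
\]
Write $b^mp$ for the term $b\cdot(b\cdots(b\cdot p))$ with $m$ factors $b$, and put $P:=b^{K-1}\s0$.

Let the instructions act on pairs of numbers $(X,Z)$, with parameters $b$ and $p$. A rotation sends $X$ to $\lfloor X/b\rfloor+p\cdot(X\bmod b)$, and similarly for $Z$. Swaps and tests act on the lowest digits in base $b$.

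Let $\In(t,q,X,Z)$ be a fixed $\Delta_0$ formula saying that $t,X,Z<D$ and that $(t,q,X,Z)$ belongs to the finite set coded by the variable $D$. Let $\Next_\alpha(p,t,q,X,Z)$ be a fixed $\Delta_0$ formula saying that $\alpha$ can be executed on $(X,Z)$, with a result $(X',Z')$ such that $\exists t'<t.\In(t',q,X',Z')$. Writing states and the bits $\vec c$ as numerals, put
\begin{align*}
C_q&:=\forall t,X,Z<D.\Big(\In(t,q,X,Z)\imp\bigvee_{(q,\alpha,q')\in M}\Next_\alpha(P,t,q',X,Z)\Big)\qquad(q\neq q_f),\\
C_{q_f}&:=\forall t,X,Z<D.\big(\In(t,q_f,X,Z)\imp\exists t'<D.\In(t',q_0,[\vec c],Z)\big).
\end{align*}
Let $\Theta$ consist of all the $C_q$, the atoms $0<b$ and $\s0<b$, and the atoms $x_i<b$ and $z_i<b$ for $i\leq K$. Let $S_q$ be the sequent
\[
\Theta,\ \In(t,q,[\vec x],[\vec z])\ \seq{}.
\]
The conclusion of $\pi$ is $S_{q_0}$.

\emph{Auxiliary proofs.} Let $(\vec x',\vec z')$ be the result of applying $\alpha$ to the tuples of variables $(\vec x,\vec z)$. We claim that
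\begin{equation}\label{e:next}
\vec x<b,\ \vec z<b,\ \Next_\alpha(P,t,q,[\vec x],[\vec z])\ \seq\ \exists t'<t.\In(t',q,[\vec x'],[\vec z'])
\end{equation}
has a strict $\CS0$ proof of size $O(K)$ and bounded width, with $q$ a variable. When $\alpha$ is a test, the same holds with the tested atom as succedent.

For swaps and tests, these are weakened substitution instances of fixed $\Delta_0$ sequents provable in $\IS1$, so Cor.~\ref{c:lift} applies. For a rotation of $\vec x$, say, we use the fixed sequent
\[
u<b,\ X'=r+p\cdot u,\ \Next_\alpha(p,t,q,u+b\cdot r,Z)\seq\exists t'<t.\In(t',q,X',Z).
\]
It remains to prove $[x_2,\dots,x_K,x_1]=[x_2,\dots,x_K]+P\cdot x_1$. This follows from an instance of $E_{K-1}$, where $E_m$ is
\[
y'=y+p\cdot u\ \seq\ [u_1,\dots,u_m;y']=[u_1,\dots,u_m;y]+(b^mp)\cdot u.
\]
Now $E_1$ is fixed, and $E_{m+m'}$ follows from $E_m$ and $E_{m'}$ by substitutions and a cut. Repeated doubling, with subproofs shared, gives a proof of $E_{K-1}$ of size $O(K)$. This proves the claim.

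\emph{The cycles.} To derive $S_q$ for $q\neq q_f$, instantiate $C_q$ and split its disjunction. In the case of a transition $(q,\alpha,q')$, cut against \eqref{e:next} and open the quantifier. This adds $t'<t$ and $\In(t',q',[\vec x'],[\vec z'])$ to the antecedent. If $\alpha$ is a test, add the tested atom too. Only then weaken to
\[
\Theta,\ \In(t',q',[\vec x'],[\vec z'])\seq{}.
\]
This is a substitution instance of $S_{q'}$, since permuting $\vec x$ or $\vec z$ leaves the set $\Theta$ unchanged.

To derive $S_{q_f}$, instantiate $C_{q_f}$ and open its existential quantifier. Then weaken to the instance of $S_{q_0}$ under $[t'/t,\vec c/\vec x]$, noting that $\Theta[\vec c/\vec x]\subseteq\Theta$. We call this substitution step a \emph{restart}. The construction has size $|M|^{O(1)}K$.

\emph{Proof of (1).} A branch that enters an auxiliary proof stays there, and has the required trace. Any other infinite branch follows transitions of $M$ and restarts. If it has only finitely many restarts, then the trace through $t$ and $t'$ progresses infinitely often.

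Otherwise a tail of the branch is divided into \emph{rounds}, each leading from a restart to $q_f$. In each round, execute the rotations and swaps of bits starting from $\vec c$, and call a bit test \emph{wrong} if it is applied to a $0$.

Consider a round with a wrong test. At its restart a trace can pass from the term $0$ to the variable $x_i$ holding the offending bit, since $0$ is substituted for $x_i$. The trace follows this bit to the test $0<x_1$, and there returns to the term $0$ with progress. The term $0$ occurs in every sequent of the tail, so the trace can wait on it. If infinitely many rounds have a wrong test, we are done.

Suppose then that only finitely many do. The variables $\vec z$ are only ever permuted, so they form $K$ traces along the tail, which we call threads. At a test $z_1<z_2$, a trace may pass with progress from the thread in position $2$ to the thread in position $1$. Draw an edge from one thread to another if such a passage is possible infinitely often. If this graph has a cycle, going round it gives an infinitely progressing trace.

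If it has none, number the threads $0,\dots,K-1$ so that every edge descends. All sufficiently late token tests are then true of these numbers. Hence a sufficiently late round is an accepting run of $M$ on some $(\vec c,\vec z)$, contrary to the hypothesis.

Outside the fixed auxiliary proofs, our traces use only $0,t,t',\vec x$ and $\vec z$. This gives the bound on the width.

\emph{Proof of (2).} Take $b=K$. Let $D$ code the set of all $(t,q,[\vec x],[\vec z])$ such that $(\vec x,\vec z)$ is a memory and the shortest run from $q$ with this memory to $q_f$ has length $t$. Then $C_q$ holds for $q\neq q_f$, and $C_{q_f}$ holds by hypothesis. So $S_{q_0}$ is falsified by $\vec x=\vec c$ and $\vec z=(0,\dots,K-1)$, with a suitable $t$.
\end{proof}

\begin{cor}\label{c:qbf}
From a true quantified Boolean formula $F$ we can construct in polynomial time a strict $\CS0$ proof of a formula $\eta_F$, and a basic proof of $(\forall\vec u.\eta_F)\imp\Tr(\gn F)$, where $\vec u$ lists the free variables of $\eta_F$.
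\end{cor}
\begin{proof}
Apply Lemma~\ref{l:prog}(1) to the usual linear-space algorithm recognising \emph{false} quantified Boolean formulae. Let $\eta_F$ be the sequent $S_{q_0}$ of Prop.~\ref{p:ring}, read as a formula. Part (1) of that proposition gives the cyclic proof.

The program $M$ is fixed, so the $C_q$ are fixed formulae with $P$ and $[\vec c]$ substituted for two variables. The correctness of the algorithm, its simulation by $M$, and the construction of $D$ in part (2) use only inductions on primitive recursive properties. So $\IS1$ proves a single $\Pi_2$ sentence saying that, for each false $F$, there are $D$ and $t$ satisfying these fixed formulae and $\In(t,q_0,X,Z)$, at the values of $b,P,[\vec c],X,Z$ specified in part (2). Those values are polynomial-time functions of $F$. Instantiate this sentence at $F$, instantiate $\forall\vec u.\eta_F$ correspondingly, and evaluate the closed terms as in Lemma~\ref{l:short}(1).
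\end{proof}

\section{$\CS n$ is p-equivalent to $\IR+\QBF$}\label{s:equiv}

\begin{thm}\label{t:main}
For $n\geq0$, strict $\CS n$, $\CS n$ and $\IR+\QBF$ are p-equivalent over $\Pi_{n+1}$ sentences. Furthermore, $\CA$ and $\PA+\QBF$ are p-equivalent.
\end{thm}
\begin{proof}
Strict proofs are $\CS n$ proofs. Given a $\CS n$ proof, mark all its terms. Prop.~\ref{p:sound} and Lemma~\ref{l:cert}(2) convert it into an $\IR+\QBF$ proof, which uses just one axiom of $\QBF$. In the same way $\PA+\QBF$ p-simulates $\CA$.

Conversely, take an $\IR+\QBF$ proof of $\forall\vec x.\psi$, with $\psi\in\Sigma_n$. Let $\eta(\vec u)$ be the conjunction of the formulae $\eta_F$ for the axioms $\Tr(\gn F)$ that it uses. By Cor.~\ref{c:qbf}, $\eta$ has a strict $\CS0$ proof.

Add the sentence $\exists\vec u.\neg\eta$ to every succedent of the given proof. The $\QBF$ axioms now have basic proofs, again by Cor.~\ref{c:qbf}. The new side formula is $\Sigma_1$, so it can be absorbed into each induction formula as in Lemma~\ref{l:parsons}. We obtain an $\IR$ proof of a $\Sigma_{n+1}$ prenex form $\sigma$ of $\psi\vee\exists\vec u.\neg\eta$.

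Prop.~\ref{p:norm} makes this proof normal. A cut against a cut-free proof of $\sigma,\neg\psi\seq\exists\vec u.\neg\eta$ gives a normal proof of $\neg\psi\seq\exists\vec u.\neg\eta$. Cor.~\ref{c:lift} now gives a strict $\CS n$ proof of $\psi$. Each of these steps takes polynomial time.

Finally, to simulate $\PA+\QBF$ in $\CA$, derive the $\QBF$ axioms by Cor.~\ref{c:qbf}, and replace each induction step by the usual cycle, as in \cite[Prop.~3.7]{Das20}.
\end{proof}

In particular, all formulae outside $\Sigma_n$ can be removed from a $\CS n$ proof of a $\Sigma_n$ formula in polynomial time. The argument in \cite[Prop.~7.4]{Das20} uses free-cut elimination, at a possibly non-elementary cost.

\subsection{Optimality of the exponential simulation}
The \emph{nondeterministic exponential time hypothesis}, NETH (cf.~\cite{CGI16}), asserts that for some $\varepsilon>0$ the unsatisfiable 3-CNFs in $v$ variables cannot be recognised in nondeterministic time $O(2^{\varepsilon v})$.

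\begin{thm}\label{t:lower}
Let $T$ be a true theory with a polynomial-time set of axioms, for instance $\PA$.
\begin{enumerate}
\item If $\NP\neq\PSPACE$, then conclusions of strict $\CS0$ proofs of size $N$ do not all have $T$-proofs of size $N^{O(1)}$.
\item Assume NETH. For some $\delta>0$ and infinitely many $w$, there is a strict $\CS0$ proof of width at most $w$ and size $w^{O(1)}$ whose conclusion has no $T$-proof of size at most $w^{\delta w}$.
\item Assume that $\NSPACE(m\log m)\not\subseteq\NTIME(m^{\varepsilon m})$ for some $\varepsilon>0$. For some $\delta>0$ and infinitely many $N$, there is a strict $\CS0$ proof of size at most $N$ whose conclusion has no $T$-proof of size at most $N^{\delta N}$.
\end{enumerate}
\end{thm}
\begin{proof}
For $L$ as in Lemma~\ref{l:prog}, let $\pi_u$ be the preproof that Prop.~\ref{p:ring} assigns to the input $u$. If $u\notin L$, then $\pi_u$ is a strict $\CS0$ proof. If $u\in L$, then its conclusion is false and has no $T$-proof.

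Suppose that, for all sufficiently long $u\notin L$, the conclusion has a $T$-proof of size at most $f(u)$. By guessing and checking this proof, we recognise the complement of $L$ in nondeterministic time $(|u|+f(u))^{O(1)}$. The exponent does not depend on $f$.

For (1), let $L$ be the set of false quantified Boolean formulae. For (2), use Lemma~\ref{l:prog}(2), on 3-CNFs without repeated clauses. The proofs have size $v^{O(1)}$ and width at most $w=\Theta(v/\log v)$. Taking $f=w^{\delta w}$ gives time $2^{O(\delta v)}$, which contradicts NETH for small $\delta$.

For (3), take a language in $\NSPACE(m\log m)\setminus\NTIME(m^{\varepsilon m})$. Its complement $L$ is also in $\NSPACE(m\log m)$, by the Immerman--Szelepcs\'enyi theorem. On inputs of length $m$ the proofs have size at most $N=\Theta(m)$. Taking $f=N^{\delta N}$ gives time $m^{O(\delta m)}$, a contradiction for small $\delta$.
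\end{proof}

The following shows what an unconditional separation would amount to.

\begin{cor}\label{c:iff}
$\PA$ simulates $\CA$ with polynomial increase in size if and only if the sentences of $\QBF$ have polynomial-size $\PA$ proofs. Some extension of $\PA$ by a true $\Pi_1$ sentence simulates $\CA$ in this sense if and only if $\NP=\PSPACE$.
\end{cor}
\begin{proof}
The first claim is immediate from Thm.~\ref{t:main}. For the second, one direction is Thm.~\ref{t:lower}(1). If $\NP=\PSPACE$, take a polynomial-time verifier $W(x,y)$ for true quantified Boolean formulae, and add the axiom $\forall x,y.(W(x,y)\imp\Tr(x))$. Then $\QBF$ has polynomial-size proofs by Lemma~\ref{l:short}(1), and Thm.~\ref{t:main} applies.
\end{proof}

\section{The cost of translating $\IS{n+1}$ into $\CS n$}\label{s:tower}

Write $2_0=1$ and $2_{k+1}=2^{2_k}$.

\begin{thm}\label{t:tower}
Let $n\geq0$.
\begin{enumerate}
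\item There are $\Pi_1$ sentences $\gamma_k$, with $\IS{n+1}$ proofs of size $O(k^2)$, such that every $\CS n$ proof of $\gamma_k$ has width, and hence size, $\Omega(2_k)$.
\item A $\Pi_{n+1}$ sentence with an $\IS{n+1}$ proof of size $N$ has a strict $\CS n$ proof of size $2_{O(\sqrt N)}$.
\end{enumerate}
\end{thm}

For (1) we use Solovay's shortening of cuts (see \cite{Pud98}). The formulae are kept small by the device of \cite{FR79} for merging several occurrences of a predicate.

\begin{lem}\label{l:cut}
$\Rfn(2_k)$ has $\IS{n+1}$ proofs of size $O(k^2)$, where $2_k$ is expressed through the graph of the tower function.
\end{lem}
\begin{proof}
For a binary predicate $I$, write $I(x)$ for $I(x,0)$. Let $\mathrm{Ind}(I)$ say that $I(x)$ respects equality, holds at $0$ and is closed under successor, and that $I(x,e)$ is equivalent to $\neg I(x)$ when $e\neq0$ and to $I(x)$ when $e=0$. Define $I^+(x,e)$ to be
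\begin{multline*}
\forall y_0.\exists y,y',a,a'.\Big(y'=y+2^x\ \wedge\ \delta\ \wedge{}\\
\forall u,d.\big(((u=y\wedge d=a)\vee(u=y'\wedge d=a'))\imp I(u,d)\big)\Big),
\end{multline*}
where $\delta$ is
\[
(e=0\wedge y=y_0\wedge(a\neq0\vee a'=0))\ \vee\ (e\neq0\wedge a=0\wedge a'\neq0).
\]
Assume $\mathrm{Ind}(I)$. Then $I^+(x)$ is equivalent to $\forall y.(I(y)\imp I(y+2^x))$, and $I^+(x,e)$ is equivalent to its negation for $e\neq0$. Closure of $I$ under successor gives $I^+(0)$, and two uses of $I^+(x)$ give $I^+(\s x)$. Taking $y=0$ shows that $I^+(x)$ implies $I(2^x)$. Hence there is a fixed proof, with no induction or equality axioms involving $I$, of
\begin{equation}\label{e:cut}
\mathrm{Ind}(I)\ \seq\ \mathrm{Ind}(I^+)\wedge\forall m.\big(I^+(2_m)\imp I(2_{\s m})\big).
\end{equation}

Let $I_0(x,e)$ say that $e=0$ if and only if $\Rfn(x)$, and put $I_{j+1}:=I_j^+$. Lemma~\ref{l:step} gives $\mathrm{Ind}(I_0)$. Since $I$ occurs only once in $I^+$, the formula $I_j$ has size $O(j+1)$, and so does the proof of \eqref{e:cut} for $I_j$.

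These proofs, for $j<k$, give $\mathrm{Ind}(I_k)$ and hence $I_k(2_0)$. They then give $I_{k-1}(2_1),\dots,I_0(2_k)$ in turn. There are $O(k)$ steps, each of size $O(k)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:tower}(1)]
By the diagonal lemma, take a $\Pi_1$ formula $\gamma(k)$ such that $\IS1$ proves, for all $k$,
\[
\gamma(k)\ \equiv\ \text{``the $k$th numerical instance of $\gamma$ has no $\IR$ proof of depth $<2_k$''}.
\]
Let $\gamma_k$ be that instance. Working in $\IS{n+1}$, suppose that $\gamma(k)$ fails. Then $\gamma_k$ has a proof of depth $<2_k$. By provable $\Sigma_1$-completeness, $\Q$ refutes $\gamma_k$. So $0=1$ has a proof of depth $<2_k$, and $\Rfn(2_k)$ fails.

Thus $\IS{n+1}\vdash\forall k.(\Rfn(2_k)\imp\gamma(k))$, and Lemma~\ref{l:cut} gives proofs of $\gamma_k$ of size $O(k^2)$. In particular $\gamma_k$ is true. By Thm.~\ref{t:upper}, a $\CS n$ proof of $\gamma_k$ of width $w$ yields an $\IR$ proof of depth $O(w)$. That depth is at least $2_k$.
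\end{proof}

The square root in (2) arises because a short proof can contain formulae of only a few different lengths. Compare the bounds on the depth of proofs in \cite{Pud98}.

\begin{proof}[Proof of Thm.~\ref{t:tower}(2)]
Let $\pi$ be a proof of size $N$ of $\forall\vec x.\psi$, with $\psi\in\Sigma_n$. Let $\ell(\phi)$ count the binary connectives and quantifiers of $\phi$. This number is invariant under substitution and duality. Let $S$ be the set of its values on the members of the sequents of $\pi$. The elements of $S$ have sum at most $N$, so $|S|\leq\sqrt{2N}+1$.

At elementary cost, unfold $\pi$ into a tree, remove its substitution steps, and write it with one-sided sequents. Call a cut \emph{high} if its formula is outside $\Sigma_{n+1}\cup\Pi_{n+1}$. We remove high cuts in rounds, keeping the invariant that every cut formula, and every minor formula of a logical step, has its value of $\ell$ in $S$. A round removes the high cuts with greatest $\ell$, topmost first, by the standard reduction, which we recall in order to check the invariant.

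Let the cut be on $A$ and $\neg A$, where $A$ is a disjunction or an existential formula. Neither is principal in a nonlogical axiom or an induction step. Follow $A$ upwards in its proof. Where it is principal in a logical initial sequent, insert the proof of $\neg A$. Where it is inferred from a minor formula $A'$, cut $A'$ against the corresponding inversion of the proof of $\neg A$. These new cuts have $\ell(A')\in S$ and $\ell(A')<\ell(A)$. The only logical steps that inversion creates arise at initial sequents for $A,\neg A$, and they have minor formula $A'$. So the invariant is preserved, and at most $|S|$ rounds are needed.

A single reduction adds the heights of the two subproofs, up to a constant, and at most squares the greatest size of a formula. So a round takes a proof of size $m$ to one of height $2^{O(m)}$ and size $2^{2^{O(m)}}$. After all rounds the size is $2_{O(\sqrt N)}$.

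By the subformula property, all formulae now lie in $\Sigma_{n+1}\cup\Pi_{n+1}$. Move those outside $\Sigma_{n+1}$ to the antecedent as their duals. Where a formula and its dual are both $\Sigma_{n+1}$, it can change sides by a cut against an initial sequent. We obtain a normal proof of $\exists\vec x.\neg\psi\seq{}$, and so of $\neg\psi\seq{}$. Apply Cor.~\ref{c:lift}.
\end{proof}

\section{Conclusions and further remarks}\label{s:conc}

We have identified $\CS n$ and $\CA$, up to polynomial time, with inductive systems extended by true quantified Boolean formulae. One consequence is that, if $\NP\neq\PSPACE$, then $\CS n$ and $\IS{n+1}$ are incomparable in proof size, already over $\Pi_1$ sentences.

\subsection{Comparison to earlier methods}
The soundness arguments of \cite{Sim17,Das20} formalise results on B\"uchi automata, and that of \cite{BT17} uses a form of Ramsey's theorem. The translations of \cite{LW25,GO26} unfold a cyclic proof until induction hypotheses can be read off. Leigh and Wehr thereby recover Das's bound on logical complexity, for a system whose traces follow a single variable. These direct translations follow the structure of the proof and apply to intuitionistic systems; we make no such claims for ours.

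Dickson's lemma is a familiar tool for proving termination \cite{FFSS11}, and the logical strength of size-change soundness is studied in \cite{FPSY18}. Its use here separates the argument into one induction per traced term and a single finite fact. The $\PSPACE$-hardness of trace conditions is also known in other settings \cite{LJB01,NST19}. By itself this gives no speed-up, since a proof that is hard to check may have an easy conclusion; the additional ingredient is Prop.~\ref{p:ring}(2). Finally, Thm.~\ref{t:tower}(1) is modelled on the non-elementary speed-up of $\IS1$ over primitive recursive arithmetic \cite{CI05}, which the depth bound in Thm.~\ref{t:upper} lets us transfer to cyclic proofs.

\subsection{On the measures of size and width}
The expressions $N^{O(N)}$ and $\sqrt N$ refer to our way of counting symbols. The p-equivalences and the bounds in terms of width are unaffected by polynomial changes in the measure of size. In particular, Thm.~\ref{t:upper} shows that $\CS n$ proofs of width $O(\log N/\log\log N)$ have polynomial-size translations into $\IS{n+1}$, however their cycles are arranged.

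\end{document}
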